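\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\age}{{\rm age}}
\newcommand{\cc}{\widehat{c}}

\title{A converse to the Berglund--H\"ubsch duality for non-abelian Landau--Ginzburg orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Berglund--H\"ubsch--Henningson--Takahashi duality requires an invertible polynomial and a group of monomial matrices. We show that neither requirement can be dropped, even if the mirror may have any polynomial, any finite group and any discrete torsion. Suppose that the smallest spectral number $\alpha$ of a quasihomogeneous singularity is at most $1/60$ and that the spectral number $3\alpha$ is simple. We prove that the singularity has a mirror Landau--Ginzburg orbifold if and only if it has the weights of an invertible polynomial. We also prove that a binary form of large degree with the binary tetrahedral, octahedral or icosahedral group has no mirror. Thus Landau--Ginzburg orbifolds are not closed under mirror symmetry.
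\end{abstract}

\setcounter{section}{-1}
\section{Introduction}\label{sec:intro}
A Landau--Ginzburg orbifold is given by a quasihomogeneous polynomial with an isolated critical point and a finite group of its linear symmetries \cite{IV}. Mirror symmetry exchanges the two gradings on its state space. For an invertible polynomial and a diagonal group, a mirror was found by P.~Berglund, T.~H\"ubsch, and M.~Henningson \cite{BH1,BH2}, and the symmetry of the orbifold E-functions was proved in \cite{Krawitz,EGT}. Following an idea of A.~Takahashi, W.~Ebeling and S.~M.~Gusein-Zade extended the construction to groups which also permute the variables \cite{EG1}; see also \cite{PWW}. In \cite{EG2} they formulated precise conjectures on these BHHT-dual pairs and proved special cases.

In all these constructions the polynomial is invertible and the group is monomial. The purpose of this paper is to find out whether this is a limitation of the constructions or of mirror symmetry itself.

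The question goes back to M.~Kreuzer and H.~Skarke. They enumerated by computer the abelian orbifolds corresponding to Calabi--Yau threefolds, first without and then with discrete torsion \cite{KS2,KS3}. Of the 3937 spectra which they found, 846 have no mirror in the list, and none of these comes from an invertible polynomial. Takahashi \cite{Takahashi} studied the duality in three variables for the group generated by the grading operator. N.~Cordner \cite{Cordner} disproved some conjectures on transposes of non-invertible polynomials. These results concern abelian groups. They leave open the possibility that the missing mirrors are non-abelian orbifolds.

Here we give an obstruction which applies to all finite groups at once. The states of small degree of a mirror behave like the lattice points of a convex cone. The degrees of linearly independent points of this cone satisfy an inequality, and equality forces the polynomial to be invertible. This yields a converse to the Berglund--H\"ubsch duality, and explicit orbifolds without any mirror. The method needs states of small positive degree. It therefore says nothing about orbifolds of Calabi--Yau type, where all degrees are integers. For them the question remains open.

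The paper is organized as follows. Section~\ref{sec:notions} contains the definitions. In Section~\ref{sec:light} we describe the sectors of small degree, and in Section~\ref{sec:inequality} we prove the inequality. In Section~\ref{sec:converse} we prove the main result, Theorem~\ref{theo:converse}: under two conditions on its first spectral numbers, a singularity has a mirror if and only if its weights are those of an invertible polynomial. In Section~\ref{sec:groups} we show that binary forms of large degree with a non-monomial subgroup of ${\rm SL}(2,\CC)$ have no mirrors, and that for small weights every mirror has a monomial group. Section~\ref{sec:examples} gives examples.

\section{Orbifold E-function and mirrors}\label{sec:notions}
Let $g$ be a polynomial on $V=\CC^N$ with an isolated critical point at the origin, quasihomogeneous of degree $1$ with weights $0<r_j\le\frac12$. Its {\em central charge} is $\cc(g)=\sum_j(1-2r_j)$. Write $V=V_0\oplus Z$, where $Z$ is the subspace of weight $\frac12$ and $V_0$ is the sum of the other weight subspaces.

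\begin{definition}\label{def:orbifold}
A {\em Landau--Ginzburg orbifold} $(g,G)$ consists of such a polynomial, a finite group $G\subset{\rm GL}(V)$ which preserves $g$ and the weight subspaces and acts faithfully on $V_0$, and a $2$-cocycle $c:G\times G\to\CC^*$ (the {\em discrete torsion}, omitted from the notation).
\end{definition}

Faithfulness on $V_0$ is automatic if $g$ has no quadratic terms. It serves to exclude formal sums of orbifolds. For example, adding $z_1^2+z_2^2$ together with the symmetry $z\mapsto -z$ just doubles the E-function.

For commuting $\gamma,h\in G$ put $\varepsilon(\gamma,h)=c(\gamma,h)/c(h,\gamma)$. This is a character of the centralizer $C_G(\gamma)$ in $h$, and $\varepsilon(\gamma,h)\varepsilon(h,\gamma)=1$. Let $\ee[\theta]=\exp(2\pi i\theta)$. If $\gamma$ has the eigenvalues $\ee[\theta_j]$ with $0\le\theta_j<1$, then $\age(\gamma)=\sum_j\theta_j$.

Let $n_\gamma$ be the dimension of the fixed subspace $V^\gamma$. The restriction $g^\gamma$ of $g$ to $V^\gamma$ has an isolated critical point. The space
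$$
\Omega_{g^\gamma}=\Omega^{n_\gamma}(V^\gamma)/dg^\gamma\wedge\Omega^{n_\gamma-1}(V^\gamma)
$$
is graded by $\deg x_j=\deg dx_j=r_j$. It equals $\CC$ if $n_\gamma=0$. Let $\calH_\gamma^p$ be the space of its elements $\omega$ of degree $p$ with $h^*\omega=\varepsilon(\gamma,h)\,\omega$ for all $h\in C_G(\gamma)$. The {\em orbifold E-function} is
\begin{equation}\label{eqn:E}
E(g,G)(X,Y)=\sum_{[\gamma]\in{\rm Conj}\,G}(-1)^{n_\gamma}X^{\age(\gamma)-\frac{N-n_\gamma}{2}}\sum_p\dim\calH_\gamma^p\cdot Y^{p-\frac{n_\gamma}{2}}\,.
\end{equation}
For $c=1$, $X=t\overline t$ and $Y=\overline t/t$, this is the function of \cite{EG2}. The substitution $t\mapsto t^{-1}$ exchanges $X$ and $Y$.

\begin{definition}
The orbifold $(g,G)$ is a {\em mirror} of $(f,H)$ if
$$
\cc(f)=\cc(g)\quad\mbox{and}\quad E(f,H)(X,Y)=\pm E(g,G)(Y,X)\,.
$$
\end{definition}

The numbers of variables of $f$ and $g$ may differ. Nothing is required of products, correlators or categories.

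A polynomial with an isolated critical point is {\em invertible} if it has the form $\sum_{i=1}^mc_i\prod_{j=1}^mx_j^{E_{ij}}$ with $c_i\neq0$ and $\det(E_{ij})\ne0$. After rescaling the variables, it is a Sebastiani--Thom sum of chains $x_1^{a_1}x_2+\cdots+x_{l-1}^{a_{l-1}}x_l+x_l^{a_l}$ ($l\ge1$) and loops $x_1^{a_1}x_2+\cdots+x_l^{a_l}x_1$. Conversely, every such sum with all $a_j\ge2$ is invertible \cite{KS1}. The {\em transpose} $\widetilde f$ of an invertible polynomial $f$ is defined by the transposed matrix. Its weights are the column sums of $(E_{ij})^{-1}$, so $\cc(\widetilde f)=\cc(f)$. If $G_{\widetilde f}$ is the group of all diagonal symmetries of $\widetilde f$, then by \cite{EGT}
\begin{equation}\label{eqn:EGT}
E(f,\{1\})(X,Y)=\pm E(\widetilde f,G_{\widetilde f})(Y,X)\,.
\end{equation}

In what follows, $f$ has $n\ge 1$ variables with weights $q_i\le\frac13$, the group $H$ lies in ${\rm SL}(n,\CC)$, and $(f,H)$ has no discrete torsion. The {\em spectral numbers} of $f$ are the degrees of a homogeneous basis of $\Omega_f$. The smallest one is $\alpha=\sum_iq_i$, and $\cc(f)=n-2\alpha$. The orbifold $(g,G)$ is arbitrary.

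\section{Sectors of small degree}\label{sec:light}
In coordinates $x$ on $V_0$ and $z$ on $Z$ one has $g=Q(z)+\sum_jz_jp_j(x)+p_0(x)$ with a quadratic form $Q$. The $p_j$ have no linear terms, so $Q$ is non-degenerate. Completing the square is a $G$-equivariant change of coordinates. Hence we may assume that
$$
g=g_0(x_1,\ldots,x_m)+Q(z)\,.
$$
All monomials of $g_0$ have ordinary degree at least $3$. We identify the elements of $G$ with their restrictions to $V_0$.

For $v\in\RR^m$ put $\deg v=\sum_jv_j$, and let $\ee[v]$ be the diagonal matrix with the entries $\ee[v_j]$. Let $r=(r_1,\ldots,r_m)$, and let $J=\ee[r]$ be the grading operator. The {\em degree} of $\gamma\in G$ is
$$
\delta(\gamma)=\age(\gamma|_{V_0})+\tfrac12\dim V_0^\gamma-\deg r\,.
$$
Since $\gamma$ is orthogonal on $Z$, its age there is $\frac12\dim Z/Z^\gamma$. Therefore the exponent of $X$ in (\ref{eqn:E}) equals $\delta(\gamma)-\cc(g)/2$.

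We identify monomials with their exponent vectors $\mu\in\ZZ^m$ and put
$$
C=\{v\in\RR^m:\langle\mu,v\rangle\ge0\mbox{ for all monomials }\mu\mbox{ of }g_0\}\,.
$$
Since the critical point is isolated, one has the following property.
\begin{itemize}
\item[$(*)$] For each $I\subset\{1,\ldots,m\}$, at least $|I|$ partial derivatives of $g_0$ do not vanish identically on the coordinate subspace $\CC^I$.
\end{itemize}
In particular, for each $j$ we can choose a monomial
$$
\mu_j=x_j^{a_j}x_{k(j)},\qquad a_j\ge2,
$$
of $g_0$, where $k(j)=j$ is allowed. (This is a skeleton in the sense of \cite{KS2}.) The vectors $\mu_1,\ldots,\mu_m$ are linearly independent, because their matrix is strictly diagonally dominant.

The first lemma is a quantitative form of the stability of smooth hypersurfaces. Write $v=v^+-v^-$ for the decomposition into positive and negative parts.

\begin{lemma}\label{lem:cone}
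For $v\in C$ one has $\deg v^-\le\deg v$ and $\deg v^+\le2\deg v$. In particular, $\deg v>0$ unless $v=0$.
\end{lemma}

\begin{proof}
Let $s>0$ and $I=\{j:v_j\le-s\}$. If $\partial g_0/\partial x_k$ does not vanish on $\CC^I$, then $g_0$ has a monomial which is the product of $x_k$ and at least two factors $x_j$ with $j\in I$. Hence $v_k\ge2s$. By $(*)$,
$$
\#\{k:v_k\ge2s\}\ge\#\{j:v_j\le-s\}\,.
$$
Integration over $s$ gives $\deg v^+\ge2\deg v^-$, which implies both inequalities.
\end{proof}

Put $\eta=\frac1{30}$. We call $\gamma\in G$ {\em light} if $\delta(\gamma)\le\eta$.

\begin{lemma}\label{lem:light}
A diagonal element $\gamma\in G$ is light if and only if $\gamma=J\ee[v]$ with $v\in C$ and $\deg v\le\eta$. In this case $V_0^\gamma=0$ and $\delta(\gamma)=\deg v$.
\end{lemma}

\begin{proof}
Let $\gamma=\ee[\theta]$ with $0\le\theta_j<1$. Put $v_j=\theta_j-r_j$ if $\theta_j\neq0$, and $v_j=0$ otherwise. If a monomial $\mu$ of $g_0$ contains only fixed variables, then $\langle\mu,v\rangle=0$. Otherwise $\langle\mu,\theta\rangle$ is a positive integer and $\langle\mu,v\rangle\ge\langle\mu,\theta\rangle-1\ge0$. Thus $v\in C$, and
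$$
\delta(\gamma)=\deg v+\sum_{j:\,\theta_j=0}\left(\tfrac12-r_j\right).
$$
If $V_0^\gamma\ne0$, then $g_0$ has a monomial in the fixed variables. One of them then has weight at most $\frac13$, and $\delta(\gamma)\ge\frac16$. This proves the necessity.

Conversely, let $v\in C$ with $\deg v\le\eta$, and let $\theta=r+v$. By Lemma~\ref{lem:cone}, all $\theta_j$ are less than $1$. The inequality $a_j\theta_j+\theta_{k(j)}\ge1$ then gives $\theta_j>0$. Hence $\ee[\theta]$ has no fixed vectors and has degree $\deg v$.
\end{proof}

Every element of $G$ is diagonal in suitable homogeneous coordinates. So a light element $\gamma$ has $V_0^\gamma=0$, and $\Omega_{g^\gamma}$ is spanned by the volume form of $Z^\gamma$. For $h\in C_G(\gamma)$ put
$$
\chi(\gamma,h)=\varepsilon(\gamma,h)\det(h|Z^\gamma)\,.
$$
We say that $\gamma$ {\em survives} if $\chi(\gamma,h)=1$ for all $h\in C_G(\gamma)$. A light class contributes $(-1)^{\dim Z^\gamma}X^{\delta(\gamma)-\cc(g)/2}$ to (\ref{eqn:E}) if it survives, and $0$ otherwise. One has
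\begin{equation}\label{eqn:beta}
\chi(\gamma,h)=\det(h|Z)\,\beta(\gamma,h),\qquad\beta(\gamma,h):=\varepsilon(\gamma,h)\det(h|Z/Z^\gamma)\,.
\end{equation}
On each abelian subgroup of $G$, the function $\beta$ is bimultiplicative and satisfies $\beta(\gamma,h)\beta(h,\gamma)=1$. To see this, decompose $Z$ into characters. The non-real ones come in inverse pairs and contribute $1$ to $\det(h|Z/Z^\gamma)$. A real character $\psi$ contributes $-1$ if $\psi(\gamma)=\psi(h)=-1$, and $1$ otherwise.

We call $(g,G)$ {\em admissible} if $J$ belongs to $G$ and survives. For $Z=0$ and $c=1$ this is the condition $J\in G$ of \cite{FJR}. The element $J$ is central.

The first part of the next proof is the classical argument for Jordan's theorem \cite{Frobenius}. Restrictions on linear groups with elements of small age were studied, for another purpose, in \cite{KL}.

\begin{lemma}\label{lem:commute}
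If $(g,G)$ is admissible, then the light elements commute with each other. The surviving ones all contribute to {\rm(\ref{eqn:E})} with the same sign.
\end{lemma}

\begin{proof}
Use the operator norm of a $G$-invariant Hermitian form on $V_0$. Let $Ja$ and $Jb$ be light. By Lemmas~\ref{lem:cone} and~\ref{lem:light}, $\|a-1\|$ and $\|b-1\|$ are at most $4\pi\eta<\frac12$. Put $b_0=b$ and $b_{k+1}=ab_ka^{-1}b_k^{-1}$. Then $\|b_{k+1}-1\|\le2\|a-1\|\,\|b_k-1\|$. So $\|b_k-1\|<\frac12$ for all $k$, and $b_k=1$ for large $k$ since $G$ is finite.

Suppose that $a$ commutes with $b_{k+1}$. Then it commutes with $a'=b_kab_k^{-1}$. If $a'\ne a$, they have a common eigenvector $x$ with different eigenvalues. Then $b_k^{-1}x$ is orthogonal to $x$, which contradicts $\|b_k-1\|<\frac12$. Hence $a$ commutes with $b_k$. By descending induction it commutes with $b$.

If $\gamma$ is light and survives, then (\ref{eqn:beta}) gives
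$$
1=\chi(\gamma,J)\chi(J,\gamma)=\det(J|Z)\det(\gamma|Z)\,.
$$
So the sign $(-1)^{\dim Z^\gamma}=(-1)^{\dim Z}\det(\gamma|Z)$ does not depend on $\gamma$.
\end{proof}

For an admissible orbifold we now fix homogeneous coordinates in which all light elements are diagonal. Put
$$
\Lambda=\{v\in\RR^m:\ee[v]\in G\},\qquad\calL=\{v\in\Lambda\cap C:\deg v\le\eta\}\,.
$$
The set $\Lambda$ is a lattice on which all monomials of $g_0$ take integer values. The map $v\mapsto J\ee[v]$ is a bijection from $\calL$ onto the set of light elements.

\begin{proposition}\label{prop:saturated}
Let $(g,G)$ be admissible. There is a subset $\Gamma\subset\calL$ with the following properties.
\begin{enumerate}
\item[{\rm1)}] The elements $J\ee[v]$, $v\in\Gamma$, form a system of representatives of the surviving light conjugacy classes.
\item[{\rm2)}] Let $v_1,\ldots,v_k\in\Gamma$. Suppose that $v$ is a linear combination of them with integer coefficients, and also one with strictly positive real coefficients. If $\deg v\le\eta$, then $v\in\Gamma$.
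\end{enumerate}
\end{proposition}

\begin{proof}
For $v\in\calL$, the matrix $2\pi i\,{\rm diag}(v)$ is the principal logarithm of $\ee[v]$. Conjugates of light elements are light. Hence conjugation of matrices defines a linear action of $G$ on the real span $W$ of $\calL$. It preserves $\calL$, and the stabilizer of $v\in\calL$ is the centralizer of $J\ee[v]$.

We choose the leading term of each orbit, as in multiplicative invariant theory (cf.\ \cite{Reichstein}). Let $\ell$ be a linear form on $W$ which is injective on the finite set $\calL$. The convex cone
$$
D=\{v\in W:\ell(hv)\le\ell(v)\mbox{ for all }h\in G\}
$$
meets each orbit in $\calL$ exactly once. Let $\Gamma$ be the set of $v\in\calL\cap D$ such that $J\ee[v]$ survives. Then 1) holds.

A vector $v$ as in 2) lies in $\Lambda\cap C\cap D$, hence in $\calL\cap D$. Let $hv=v$. Since $\ell(hv_i)\le\ell(v_i)$ and the real coefficients are strictly positive, one has $\ell(hv_i)=\ell(v_i)$ for all $i$. So $hv_i=v_i$. As $J$ and $J\ee[v_i]$ survive, (\ref{eqn:beta}) gives $\beta(\ee[v_i],h)=1$. The integer combination now gives $\beta(\ee[v],h)=1$. Thus $\chi(J\ee[v],h)=\chi(J,h)=1$.
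\end{proof}

\begin{proposition}\label{prop:count}
Let $(g,G)$ be a mirror of $(f,H)$. Then $(g,G)$ is admissible. For each $\delta\le\eta$, the number of elements of $\Gamma$ of degree $\delta$ is the dimension of the space $R_\delta$ of $H$-invariant polynomials of weighted degree $\delta$.
\end{proposition}

\begin{proof}
Put $\cc=\cc(f)=\cc(g)$. Since $q_i\le\frac13$, the exponents of $Y$ in the sector of an element $h\ne1$ of $H$ are at least $\frac16-\cc/2$. The Jacobian ideal of $f$ has no non-zero elements of degree less than $\frac23$, and $H$ preserves the volume form. Hence the part of $E(f,H)$ in which the exponent of $Y$ is at most $\eta-\cc/2$ equals
$$
(-1)^n\sum_{\delta\le\eta}\dim R_\delta\cdot Y^{\delta-\cc/2}\,.
$$
The term with $\delta=0$ shows that $G$ has a surviving element of degree $0$. By Lemmas~\ref{lem:cone} and~\ref{lem:light} it is $J$. The rest follows from Lemma~\ref{lem:commute} and Proposition~\ref{prop:saturated}.
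\end{proof}

\section{An inequality and invertible polynomials}\label{sec:inequality}
The following theorem resembles the characterization of toric varieties by an extremal inequality, conjectured by V.~V.~Shokurov and proved in \cite{BMSZ}. We do not use that result.

\begin{theorem}\label{theo:inequality}
Let $(g,G)$ be admissible and $\cc(g)=n-2\alpha$, where $n$ is a positive integer and $\alpha>0$. Let $v_1,\ldots,v_n\in\calL$ be linearly independent, with $\sigma:=\sum_i\deg v_i\le\eta$. Then the following holds.
\begin{enumerate}
\item[{\rm1)}] The group $G$ acts on $V_0$ by monomial matrices.
\item[{\rm2)}] One has $\sigma\ge\alpha$.
\item[{\rm3)}] If $2\alpha\le\eta$, then $J^3$ is a surviving light element of degree $2\alpha$.
\item[{\rm4)}] If $\sigma=\alpha$, then $g_0$ is invertible, and its transpose has the weights $\deg v_1,\ldots,\deg v_n,\frac12,\ldots,\frac12$. Moreover, $\deg v_1,\ldots,\deg v_n$ are the weights of an invertible polynomial in $n$ variables.
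\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be the span of the $v_i$, and let $u=v_1+\cdots+v_n\in\Lambda\cap C$. By Lemma~\ref{lem:cone}, its coordinates satisfy $-\sigma\le u_j\le2\sigma$. Put
$$
L=\{j:\langle\mu_j,u\rangle\ge1\},\qquad M=\{j:\langle\mu_j,u\rangle=0\}\,.
$$
For $j\in M$, the form $\mu_j$ vanishes on each $v_i$, hence on $U$. The $\mu_j$ are linearly independent, so $|L|\ge n$.

We first show that $|L|=n$. For $j\in L$ one has $a_ju_j\ge1-2\sigma$ and $a_jr_j<1$. Therefore
\begin{equation}\label{eqn:u}
u_j>(1-2\sigma)r_j\qquad(j\in L)\,.
\end{equation}
Lemma~\ref{lem:cone} gives $\sum_{j\in L}r_j<2\sigma/(1-2\sigma)\le\frac1{14}$. From $\cc(g)<n$ we get
$$
(|L|-n)+\sum_{j\in M}(1-2r_j)<2\sum_{j\in L}r_j<\tfrac17\,.
$$
Thus $|L|=n$, and $r_j>\frac37$ for $j\in M$.

For a monomial $\mu$ of $g_0$, let $d_M(\mu)$ be its ordinary degree in the variables from $M$. The bound on the weights gives $d_M(\mu)\le2$. In particular, for $j\in M$ one has $a_j=2$ and $k(j)\in L$. Denote by $\xi_j$ the $j$-th coordinate function restricted to $U$. Then
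\begin{equation}\label{eqn:xi}
\xi_j=-\tfrac12\,\xi_{k(j)}\qquad(j\in M)\,.
\end{equation}
Hence the $\xi_j$ with $j\in L$ form a basis of $U^*$.

The map $k:M\to L$ is injective. Indeed, suppose that a fibre $I=\{j\in M:k(j)=p\}$ has at least two elements. By $(*)$, there is a monomial $x_jx_lx_{p'}$ of $g_0$ with $j,l\in I$ and $p'\in L\setminus\{p\}$. Its value on $v_i$ is $\xi_{p'}(v_i)-\xi_p(v_i)$. This is an integer of absolute value at most $3\sigma<1$. Hence $\xi_{p'}=\xi_p$, a contradiction.

1) We have shown that $\xi_1,\ldots,\xi_m$ are pairwise distinct. Their values on each $v_i$ differ by less than $1$. So the group generated by the light elements, which contains all $\ee[v_i]$, acts on the coordinate axes by distinct characters. This group is normal in $G$. Hence $G$ permutes the axes.

2) Define $w\in\RR^m$ by $w_j=r_j$ for $j\in L$ and $w_j=r_j-\frac12$ for $j\in M$. Then
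$$
\deg w=\frac{m-\cc(g)}2-\frac{m-n}2=\alpha,\qquad\langle\mu,w\rangle=1-\tfrac12d_M(\mu)
$$
for each monomial $\mu$ of $g_0$. If $d_M(\mu)\le1$, the factors of $\mu$ from $L$ have total weight greater than $\frac12$. In this case (\ref{eqn:u}) gives $\langle\mu,u\rangle>\frac12(1-2\sigma)-\sigma>0$, so that $\langle\mu,u\rangle\ge1$. If $d_M(\mu)=2$, then $\langle\mu,u\rangle\ge0=\langle\mu,w\rangle$. Therefore $u-w\in C$. By Lemma~\ref{lem:cone} one has $\sigma\ge\alpha$, with equality only if $u=w$.

3) One has $2w\in C$ and $J^3=J\ee[2w]$. By Lemma~\ref{lem:light}, the element $J^3$ is light of degree $2\alpha$. By (\ref{eqn:beta}), $\chi(J^3,h)=\chi(J,h)^3=1$ for all $h\in G$.

4) Now $u=w$. The number $\langle\mu,u\rangle=1-\frac12d_M(\mu)$ is an integer, so $d_M(\mu)$ is $0$ or $2$.

If $d_M(\mu)=0$, then one of the non-negative integers $\langle\mu,v_i\rangle$ is $1$ and the others are $0$. These values determine $\mu$, since the $\xi_j$ with $j\in L$ form a basis of $U^*$. So there are at most $n$ such monomials.

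If $d_M(\mu)=2$, write $\mu=x_jx_lx^\nu$ with $j,l\in M$. Then $\mu$ vanishes on $U$, and (\ref{eqn:xi}) gives $x^{2\nu}=x_{k(j)}x_{k(l)}$. Hence $k(j)=k(l)$, $j=l$ and $\mu=\mu_j$.

Thus $g_0$ has at most $m$ monomials. They are $\mu_1,\ldots,\mu_m$, and $g_0$ is invertible. The basis of $\RR^m$ dual to the $\mu_j$ consists of $v_1,\ldots,v_n$ and the vectors $\frac12e_j$, $j\in M$, where the $e_j$ are the unit vectors. The degrees of these vectors are the weights of the transpose.

Finally, a variable $x_j$ with $j\in M$ occurs only in $\mu_j$, so it is the first variable of a chain. For each such $j$, delete $\mu_j$ and double the exponent of $x_{k(j)}$ in $\mu_{k(j)}$. The result is a sum $g'$ of chains and loops in the $n$ variables from $L$. The basis dual to its monomials is obtained from the $v_i$ by deleting the coordinates from $M$ and halving those from $k(M)$. By (\ref{eqn:xi}) this does not change the degrees. Hence the transpose of $g'$ has the weights $\deg v_1,\ldots,\deg v_n$.
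\end{proof}

\begin{remark}
In the case 4), the elements $\ee[v_i]$ are among the generators $\rho_i$ used by M.~Krawitz \cite{Krawitz} to define the mirror map. The set $M$ can be non-empty. For instance, $x^a+xy^2$ with its full diagonal group is a mirror of $x^{2a}$.
\end{remark}

\section{Singularities with a mirror}\label{sec:converse}

\begin{theorem}\label{theo:converse}
Let $f$ be a quasihomogeneous polynomial with an isolated critical point. Assume that its smallest spectral number $\alpha$ is at most $\frac1{60}$ and that the spectral number $3\alpha$ has multiplicity one. Then the following are equivalent:
\begin{enumerate}
\item[{\rm a)}] $(f,\{1\})$ has a mirror $(g,G)$;
\item[{\rm b)}] the weights $q_1,\ldots,q_n$ of $f$ are those of an invertible polynomial.
\end{enumerate}
Moreover, for every mirror there are coordinates on $V_0$ in which $G$ is diagonal and $g_0$ is the transpose of an invertible polynomial with the weights $q_1,\ldots,q_n,\frac12,\ldots,\frac12$.
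\end{theorem}

\begin{proof}
Assume b). The function $E(f,\{1\})$ depends only on the weights, so we may take $f$ to be invertible. Its exponents $a_j$ are at least $59$. Hence all weights of $\widetilde f$ are less than $\frac12$, and (\ref{eqn:EGT}) gives a mirror.

Assume a). The Jacobian ideal of $f$ is zero in degree $2\alpha$. So the assumption on $3\alpha$ means that $(x_1\cdots x_n)^2$ is the only monomial of weighted degree $2\alpha$. In particular, the $q_i$ are pairwise distinct. By Proposition~\ref{prop:count}, the orbifold $(g,G)$ is admissible and there are $v_i\in\Gamma$ with $\deg v_i=q_i$.

We claim that the $v_i$ are linearly independent. Suppose that $\sum_ic_iv_i=0$ is a non-trivial real relation. After renumbering and scaling, $c_1=1$ and $|c_i|\le1$ for all $i$. Consider
$$
v=-v_1+2\sum_{i\ge2}v_i=\tfrac12v_1+\sum_{i\ge2}\left(2+\tfrac32c_i\right)v_i\,.
$$
The coefficients on the right are positive, and $\deg v=2\alpha-3q_1\le\eta$. By Proposition~\ref{prop:saturated}, $v\in\Gamma$. By Proposition~\ref{prop:count}, there is a monomial $x^\nu$ of weighted degree $2\alpha-3q_1$. Then $x_1^3x^\nu$ is a second monomial of degree $2\alpha$, a contradiction.

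Now Theorem~\ref{theo:inequality} applies with $\sigma=\alpha$. It gives b) and the statement about $g_0$. An element of $G$ is monomial, and its permutation of the coordinates preserves the set of monomials of $g_0$. Hence it permutes the dual basis and preserves the degrees. The $q_i$ are distinct and less than $\frac12$, so each $v_i$ is fixed. The functions $\xi_j$ are pairwise distinct, so the permutation is trivial.
\end{proof}

\begin{remark}
We do not know whether the equivalence of a) and b) holds without the two assumptions. Without the second one, counting the states of small degree does not suffice. For instance, the semigroup ring $\CC[a,b,c,u]/(ab-c^2)$ with generators of degrees $1,1,1,2$ has the Poincar\'e series of a polynomial ring in three variables.
\end{remark}

\section{Non-abelian groups}\label{sec:groups}
The finite subgroups of ${\rm SL}(2,\CC)$ which are not monomial in any basis are the binary tetrahedral, octahedral and icosahedral groups. By Klein's classical results, the Poincar\'e series of their rings of invariants are
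\begin{equation}\label{eqn:Klein}
\frac{1-t^{2c}}{(1-t^a)(1-t^b)(1-t^c)}
\end{equation}
with $(a,b,c)=(6,8,12)$, $(8,12,18)$ and $(12,20,30)$ respectively.

\begin{theorem}\label{theo:polyhedral}
Let $H$ be one of these three groups, and let $F$ be an $H$-invariant binary form of degree $d\ge1800$ without multiple factors. Then $(F,H)$ has no mirror. The same holds for $(F+f',H)$, where $f'$ is a polynomial in further variables, fixed by $H$, with weights in $(\frac{60}d,\frac13]$.
\end{theorem}

\begin{proof}
Suppose that there is a mirror. Measure degrees in units of $1/d$. By Proposition~\ref{prop:count}, the elements of $\Gamma$ of degree at most $60$ are counted by (\ref{eqn:Klein}). Choose $A,B,K\in\Gamma$ of degrees $a,b,c$. In the tetrahedral case there are two elements of degree $12$, and we take $K\ne2A$.

By Proposition~\ref{prop:saturated}, all combinations of $A,B,K$ with non-negative integer coefficients and of degree $2c$ lie in $\Gamma$. Because of the numerator of (\ref{eqn:Klein}), two of them coincide. These combinations are $4A$, $2A+K$, $2K$, $3B$ in the tetrahedral case, $3A+B$, $3B$, $2K$ in the octahedral case, and $5A$, $3B$, $2K$ in the icosahedral case. So one of the relations in Table~\ref{tab:relations} holds.

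\begin{table}[h]
\begin{center}
\begin{tabular}{lllc}
\hline
Group & Relation & Vector $v$ & Degree of $v$\\
\hline
tetrahedral & $3B=4A$ & $B-A=A/3$ & $2$\\
 & $3B=2K$ & $K-B=B/2$ & $4$\\
 & $3B=2A+K$ & $2B-A=(A+2K)/3$ & $10$\\
octahedral & $2B=3A$ & $B-A=A/2$ & $4$\\
 & $2K=3B$ & $K-B=B/2$ & $6$\\
 & $2K=3A+B$ & $K-A=(A+B)/2$ & $10$\\
icosahedral & $3B=5A$ & $2A-B=A/3$ & $4$\\
 & $2K=5A$ & $K-2A=A/2$ & $6$\\
 & $2K=3B$ & $K-B=B/2$ & $10$\\
\hline
\end{tabular}
\end{center}
\caption{Possible relations in $\Gamma$}\label{tab:relations}
\end{table}

In each row, $v$ is an integer combination of the vectors occurring in the relation. It also lies in the relative interior of the cone which they generate. Hence $v\in\Gamma$ by Proposition~\ref{prop:saturated}. But in each row the coefficient of (\ref{eqn:Klein}) in the degree of $v$ is zero, a contradiction.
\end{proof}

Such forms $F$ exist for every $d$ divisible by $120$: take a product of generic orbits of linear forms.

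\begin{corollary}
The class of Landau--Ginzburg orbifolds, with arbitrary finite groups and discrete torsion as in Definition~\ref{def:orbifold}, is not closed under mirror symmetry.
\end{corollary}

In any number of variables one has the following result. It shows that, for small weights, only monomial groups can occur in a mirror.

\begin{theorem}\label{theo:monomial}
Let $n\ge2$ and $\lambda=n!\,(n+1)^n$. Assume that
$$
|H|\cdot\max_iq_i\le\frac1{30\,n\,\lambda^{n-1}}\,.
$$
If $(g,G)$ is a mirror of $(f,H)$, then $G$ acts on $V_0$ by monomial matrices in a suitable basis, and $H$ has a non-zero invariant of weighted degree $2\alpha$.
\end{theorem}

\begin{proof}
For $\tau\le\eta$, let $\Gamma_\tau=\{v\in\Gamma:\deg v\le\tau\}$. Let $h(\tau)$ be its cardinality and $\rho(\tau)$ the dimension of its span. By Proposition~\ref{prop:count}, $h(\tau)$ is the dimension of the part of degree at most $\tau$ of the ring $R=\CC[x_1,\ldots,x_n]^H$. Put $\tau_0=|H|\max_iq_i$, and let $\tau\ge\tau_0$ satisfy $\lambda\tau\le\eta$. We compare two estimates for $h(\lambda\tau)$.

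The products over the $H$-orbits of generic linear forms on the weight subspaces give a homogeneous system of parameters of $R$ with degrees at most $\tau_0$. Replace them by powers $p_1,\ldots,p_n$ with degrees in $(n\tau,(n+1)\tau]$. The ring $R$ is Cohen--Macaulay, hence free over $\CC[p_1,\ldots,p_n]$ (see \cite{Stanley} for both facts). A homogeneous basis of the part of $R$ of degree at most $n\tau$ extends to a basis of this module. Multiply its elements by the monomials of ordinary degree at most $l$ in the $p_i$, where $l+1=\lambda/(n+1)$. This gives
\begin{equation}\label{eqn:lower}
h(\lambda\tau)\ge\binom{n+l}{n}h(n\tau)>\frac{(l+1)^n}{n!}\,h(n\tau)=\lambda^{n-1}h(n\tau)\,.
\end{equation}

Now suppose that $\rho(\lambda\tau)=\rho(\tau)=\rho\le n-1$. Choose a basis $v_1,\ldots,v_\rho\in\Gamma_\tau$ of the span. Let $P$ be the lattice generated by $\Gamma_{\lambda\tau}$. For each of the $\lambda^\rho$ classes $\kappa\in P/\lambda P$, choose a representative $z_\kappa=\sum_ic_iv_i$ of $-\kappa$ with real coefficients $0<c_i\le\lambda$. If $v\in\Gamma_{\lambda\tau}$ has the class $\kappa$, then $(v+z_\kappa)/\lambda$ lies in $P$ and in the relative interior of the cone generated by $\Gamma_{\lambda\tau}$. Its degree is at most $(\rho+1)\tau\le n\tau$. By Proposition~\ref{prop:saturated} it belongs to $\Gamma_{n\tau}$. For fixed $\kappa$ this map is injective. Hence $h(\lambda\tau)\le\lambda^{n-1}h(n\tau)$, contrary to (\ref{eqn:lower}).

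So $\rho(\lambda\tau)>\rho(\tau)$ as long as $\rho(\tau)<n$. Since $\rho(\tau_0)\ge1$, we get $\rho(\lambda^{n-1}\tau_0)\ge n$. Thus $\Gamma$ contains $n$ linearly independent vectors whose degrees add up to at most $n\lambda^{n-1}\tau_0\le\eta$. Moreover, $2\alpha\le2n\tau_0\le\eta$. The assertions follow from Theorem~\ref{theo:inequality}, 1) and 3), and Proposition~\ref{prop:count}.
\end{proof}

\begin{remark}
A monomial subgroup of ${\rm SL}(n,\CC)$ always has an invariant of degree $2\alpha$, namely $(x_1\cdots x_n)^2$.
\end{remark}

\section{Examples}\label{sec:examples}
{\bf 1.} Let
$$
f=x^{286}+xy^{266}+xz^{210}+s\,y^{253}z^{11}
$$
with a generic $s\in\CC$. The weights are $\frac1{4004}(14,15,19)$. The origin is the only critical point: on $xyz=0$ this is immediate, and on the torus it follows from Bertini's theorem. One has $\alpha=\frac{48}{4004}<\frac1{60}$. The only solution of $14i+15j+19k=96$ in non-negative integers is $(2,2,2)$, so $3\alpha$ is simple.

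The number $4004$ is congruent to $14$ modulo $15$ and modulo $19$. Hence every polynomial with these weights and an isolated critical point contains both $xy^{266}$ and $xz^{210}$. It cannot be a sum of chains and loops. By Theorem~\ref{theo:converse}, $(f,\{1\})$ has no mirror.

There are infinitely many such examples for each $n\ge3$. Choose primes $w_1,\ldots,w_n$ in an interval $(T,2T)$ which satisfy no non-trivial relation $\sum_ic_iw_i=0$ with integers $c_i\ge-2$. Such a relation has all $c_i\le4n$, so for large $T$ this is possible by the prime number theorem. Take a large $d$ which is divisible by $w_1w_4\cdots w_n$ and congruent to $w_1$ modulo $w_2w_3$. For the weights $w_i/d$, take a polynomial of the above shape in $x_1,x_2,x_3$ and add $\sum_{i\ge4}x_i^{d/w_i}$. The same argument applies.

\medskip\noindent
{\bf 2.} Let $H$ be the binary icosahedral group. Let $F$ be the product of its invariant of degree $12$ and sixty generic invariants of degree $60$, so that $d=3612$. Then $f=F+x^3+y^7+z^{43}$ has the integral central charge $4$. By Theorem~\ref{theo:polyhedral}, $(f,H)$ has no mirror. Here $H$ does not contain the grading operator, so this orbifold is not of Calabi--Yau type.

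\medskip\noindent
{\bf 3.} The bound on the weights in Theorem~\ref{theo:monomial} cannot be omitted. Let $g=x^3y+y^3z+z^3x$ and $G=G_{168}\times\langle J\rangle$, where $G_{168}\subset{\rm SL}(3,\CC)$ is Klein's simple group. This group is not monomial. Table~\ref{tab:Klein} lists the ages of the elements $\gamma J^k$ without fixed vectors.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cll}
\hline
Order of $\gamma\in G_{168}$ & Exponents $\theta$ of $\gamma$ & Ages\\
\hline
$1$ & $(0,0,0)$ & $\frac34,\ \frac32,\ \frac94$\\
$2$ & $\frac12(0,1,1)$ & $\frac54,\ \frac74$\\
$3$ & $\frac13(0,1,2)$ & $\frac54,\ \frac32,\ \frac74$\\
$4$ & $\frac14(0,1,3)$ & $\frac32$\\
$7$ & $\frac17(1,2,4)$ & $1,\ \frac54,\ \frac32,\ \frac74$\\
$7$ & $\frac17(3,5,6)$ & $\frac54,\ \frac32,\ \frac74,\ 2$\\
\hline
\end{tabular}
\end{center}
\caption{Sectors of the Klein quartic}\label{tab:Klein}
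\end{table}

The other sectors vanish. On a fixed line there are no $J$-invariant classes. On a fixed plane, the $J$-invariant classes form the reduced cohomology of four points of the Klein curve, which the centralizer permutes transitively. For the identity they form the first cohomology of the curve, whose quotient by $G_{168}$ is rational. Hence $E(g,G)=P(X)$, where
$$
P(X)=X^{-\frac34}+X^{-\frac12}+4X^{-\frac14}+5+4X^{\frac14}+X^{\frac12}+X^{\frac34}\,.
$$

Now let $f=x^4+y^4+z^4$, and let $H=\ZZ_3$ permute the variables cyclically. The invariant part of the Milnor algebra has the dimensions $1,1,2,3,2,1,1$ in the ordinary degrees $0,\ldots,6$. Each of the two other sectors contributes $-(Y^{-1/4}+1+Y^{1/4})$. Therefore $E(f,H)=-P(Y)$, and $(g,G)$ is a mirror of $(f,H)$.

\end{document}
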